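\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dl}{\,\frac{d\lambda}{2\pi}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof}. }
\newcommand{\rems}{\smallskip\noindent{\it Remarks}.}
\numberwithin{equation}{section}

\begin{document}

\title{Perfect Prediction and Recovery of Multivariate Time Series with Randomly Missing Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
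\maketitle

\begin{abstract}
Multichannel records are seldom complete. Channels drop out at random,
alone or together, and are often recorded at different rates.
Classical prediction theory assumes a complete past, while
multichannel sampling theory gives density conditions that are
necessary but need not be sufficient.

This leaves three questions about a stationary vector series observed
through a random pattern. Firstly, when do the observations determine
the whole series? Secondly, if they do not, which combinations of
channels do they determine? Thirdly, which combinations can be
predicted without error from the observed past?

We answer these questions with one explicit function of subspaces,
made up of an integrated rank of the spectral density and a mean
sampling rate. The recoverable combinations form its largest
minimizer. The perfectly predictable combinations also form a
minimizer, and so are determined whenever the minimizer is unique.
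The pattern may be periodic and dependent across time and channels.
We assume that the null space of the spectral density takes countably
many values, and show that the result can fail otherwise. Examples
show that the density conditions on subsets of channels do not suffice.
\end{abstract}

\section{Introduction}

By the theorem of Szeg\H{o} and Kolmogorov \cite{K41}, a scalar
stationary series is perfectly predictable from its complete past iff
the logarithm of its spectral density is not integrable. The vector
theory was developed in \cite{WM57}. The effect of deleting or adding
finitely many observations is well understood, e.g.\ \cite{N84},
\cite{KPI07}. Whether perfect prediction survives larger losses is the
subject of \cite{OU21}, for one series and a fixed set of gaps.

In a long multichannel record a positive fraction of the values is
missing, and the gaps are random. Two questions then arise. The
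\underline{recovery} question asks whether the observations, past and
future, determine the series. The \underline{prediction} question asks
whether past observations alone already do so.

Recovery has a large literature. Regular sampling was settled in
\cite{L59}, and periodic nonuniform sampling is treated in \cite{FB96}.
Stable sampling requires a rate at least equal to the measure of the
spectrum \cite{La67}. For several channels, \cite{VB04} gives a
necessary condition of this kind for each subset of channels. Among
results on random sets, \cite{SU97} concerns a spectrum that is an
interval. For an arbitrary spectrum, \cite{Ly03} obtains recovery at
the critical rate from a determinantal process built from that
spectrum. Specially designed sets that serve many spectra at once are
given in \cite{OU08}, \cite{BFLT26}. With missing data, however, the
pattern cannot be designed. We know of no necessary and sufficient
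condition for recovery of correlated channels under random losses, and
of no earlier answer to the prediction question in that setting.

Our answer, in its simplest form, is as follows. Let $X_t$ have $m$
components and spectral density $f$. At time $t$ we observe the linear
combinations of components whose coefficients lie in a random subspace
$U_t\subset\C^m$. Suppose for now that the $U_t$ are independent and
identically distributed. For a subspace $W\subset \C^m$ put
\[
\Phi(W)=\int_0^{2\pi}\dim\big(f(\lambda)W\big)\dl
+\E\big[\dim(U_0+W)-\dim W\big].
\]
The first term is the rank rate of the subseries with coefficients in
$W$. The second is the rate at which observations fall outside $W$.
We show that the recoverable combinations form the largest minimizer
of $\Phi$, and that the perfectly predictable combinations form a
minimizer too. We also allow Markov losses and periodic patterns, such
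as mixed frequency data with random gaps. The formula then accounts
for aliasing as well.

Three tools are needed. Firstly we must count degrees of freedom per
unit time in a random subspace. The von Neumann dimension does this;
it is a standard device \cite{Lu02}. Secondly we must decide when an
observation is a genuine innovation. We do this by comparing the
series with a copy shifted slightly in frequency. Thirdly this
comparison requires a continuity property which is lost when the
predictable part is removed. We restore it by averaging over frequency
shifts.

Throughout, prediction is linear and observations are noise free. We
need one condition on $f$, namely that $\ker f(\lambda)$ takes
countably many values. Spectra that violate it are not covered. When
$\Phi$ has several minimizers the recovery question is still answered,
but the answer to the prediction question can depend on more than
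ranks.

In section 2 we set up the model, and in section 3 we collect facts on
dimension. Section 4 studies innovations under frequency shifts.
Section 5 contains the main results. We specialize them to one series
in section 6 and admit singular spectra in section 7. Examples are in
section 8 and conclusions in section 9. There is one appendix.

\subsection{Acronyms and Notation}
wp1 is with probability one; iff is if and only if.
$\E$ is expectation over the sampling pattern.
Integrals are over $[0,2\pi)$, and the measure of a set of frequencies
is normalized to have total mass one. Spans are closed.
$\cA\vee\cB$ is the span of two subspaces and $P_\cA$ is orthogonal
projection onto $\cA$. $\dim$ is ordinary dimension.
$a\delta_t$ is the sequence equal to $a$ at time $t$ and zero elsewhere.

\section{Series and Sampling Patterns}

\subsection{The Pattern}
The pattern is a sequence of random subspaces $U_t\subset\C^m$,
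$t\in\Z$, defined on its own path space. For ordinary missing data,
$U_t$ is spanned by the coordinate vectors of the channels recorded at
time $t$. Fix an integer $N\ge1$. The following two conditions are
assumed throughout.

\hd{Condition P}. The law of $(U_{t+N})_{t\in\Z}$ equals that of
$(U_t)_{t\in\Z}$.

\hd{Condition T}. The $\sigma$-field $\bigcap_t\sigma(U_s:s\le t)$ is
trivial.

\medskip
These hold if the $U_t$ are independent with periodic laws, and in
particular for a nonrandom periodic pattern. They also hold if $U_t$ is
a function of a stationary irreducible finite Markov chain. In that
case $N$ is the period of the chain and we condition on its phase.

\subsection{The Series}
Let $X_t$ be a zero mean, second order stationary, $m$-variate series.
Until section 7 its spectrum is absolutely continuous. Write
$X_t(a)=\sum_ja_jX_{t,j}$, and $X(c)=\sum_tX_t(c_t)$ for a finitely
supported sequence $c$. Our convention for the spectral density $f$ is
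\[
\|X(c)\|^2=\int\hat c(\lambda)^*f(\lambda)\hat c(\lambda)\dl,
\qquad \hat c(\lambda)=\sum_tc_te^{it\lambda}.
\]
Let $H$ be the span of the whole series, and put
\[
M_t=\operatorname{span}\{X_s(a):s\le t,\ a\in U_s\},\quad
M_\infty=\bigvee_tM_t,\quad M_{-\infty}=\bigcap_tM_t .
\]
The \underline{recoverable} and the \underline{perfectly predictable}
combinations are
\[
W_t^+=\{a:X_t(a)\in M_\infty\text{ wp1}\},\qquad
W_t^-=\{a:X_t(a)\in M_{-\infty}\text{ wp1}\}.
\]

\hd{Condition K}. Off a null set, $\ker f(\lambda)$ takes only
countably many values.

\medskip
Every scalar series obeys K. So does any series whose density is, at
each frequency, either zero or nonsingular. So does any constant
mixture of finitely many uncorrelated scalar sources with arbitrary
spectral densities, since then $\ker f(\lambda)$ depends only on which
sources are active at $\lambda$.

\subsection{Blocking}
Let $\cL=\ell^2(\Z;\C^m)$ and $(Sc)_t=c_{t+N}$. We identify $\cL$ with
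the square integrable $\C^{Nm}$-valued functions on the circle through
\[
\tilde c(\lambda)=\sum_k(c_{kN},\dots,c_{kN+N-1})\,e^{ik\lambda}.
\]
A bounded operator commutes with $S$ iff it is multiplication by a
bounded matrix function. Put $\lambda_j=(\lambda+2\pi j)/N$ and
$v_j(\lambda)=[I,e^{i\lambda_j}I,\dots,e^{i(N-1)\lambda_j}I]$.
Then $\hat c(\lambda_j)=v_j\tilde c(\lambda)$, so
\begin{equation}\label{block}
\|X(c)\|^2=\int\tilde c^*h_X\tilde c\dl,\qquad
h_X(\lambda)=\frac1N\sum_{j=0}^{N-1}v_j^*f(\lambda_j)v_j .
\end{equation}

By a \underline{density} we mean any integrable, positive
semi-definite, $Nm\times Nm$ matrix function $h$. For finitely
supported $c$ the product $h^{1/2}c$ lies in $\cL$. By (\ref{block}),
$X(c)\mapsto h_X^{1/2}c$ is an isometry, and we identify $X(c)$ with its
image. For any density we define $M_t(h)$ and $W^\pm(h)$ as above, with
$h^{1/2}c$ in place of $X(c)$. We also put
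\[
\cN_h=\{c\in\cL:h(\lambda)\tilde c(\lambda)=0\text{ a.e.}\}.
\]

A \underline{profile} is a nonrandom sequence $W=(W_t)$ of subspaces of
$\C^m$ with period $N$. Profiles are ordered by inclusion at every $t$.
By P, both $W^+$ and $W^-$ are profiles. Define
\begin{align*}
\rho_h(W)&=\frac1N\int\dim\big(h(\lambda)(W_0\oplus\dots\oplus W_{N-1})\big)\dl,\\
e(W)&=\frac1N\sum_{r=0}^{N-1}\E\big[\dim(U_r+W_r)-\dim W_r\big],\\
\Phi_h(W)&=\rho_h(W)+e(W).
\end{align*}
We drop the subscript when $h=h_X$. The full profile $W_t=\C^m$ has
$e=0$, and its rank rate is $\rho_X=\int\rank f\dl$. For a Gaussian
series this integral also appears as the information dimension rate
\cite{GK17}.

\section{Dimension}

Let $\sigma$ shift the pattern $\omega$, so that
$U_t(\sigma\omega)=U_{t+N}(\omega)$. A measurable, uniformly bounded
random operator $A$ on $\cL$ is \underline{covariant} if
$A(\sigma\omega)=SA(\omega)S^{-1}$. A random closed subspace $\cA$ is
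covariant if $P_\cA$ is. Write $A_{s,t}$ for the $m\times m$ blocks of
$A$, and set
\[
\tau(A)=\frac1N\sum_{r=0}^{N-1}\E\tr A_{r,r},\qquad
\Dim\cA=\tau(P_\cA)\in[0,m].
\]
The following facts are standard for finite von Neumann algebras
\cite{Lu02}.

\hd{Result I}. For covariant subspaces and operators:

(a) $\Dim$ is additive on orthogonal sums and continuous along monotone
sequences. If $\cA\subset\cB$ then $\Dim\cA\le\Dim\cB$, with equality
only if $\cA=\cB$ wp1.

(b) $\Dim\overline{A\cA}=\Dim\cA-\Dim(\cA\cap\ker A)$.

(c) $\Dim(\cA\vee\cB)+\Dim(\cA\cap\cB)=\Dim\cA+\Dim\cB$.

(d) If $I_t$ are orthogonal finite dimensional subspaces with
$I_t(\sigma\omega)=SI_{t+N}(\omega)$, then
$\Dim\bigoplus_tI_t=\frac1N\sum_{r=0}^{N-1}\E\dim I_r$.

(e) If $P_\cA$ is multiplication by $\Pi(\lambda)$, then
$\Dim\cA=\frac1N\int\rank\Pi\dl$.

\pf See the appendix.

\medskip
It is convenient to use the relative dimension
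\[
d(\cA|\cB)=\Dim(\cA\vee\cB)-\Dim\cB=\Dim\cA-\Dim(\cA\cap\cB).
\]
The first form shows that $d$ increases with $\cA$, and the second that
it decreases with $\cB$. Further,
\begin{align}
d(\cA\vee\cB|\cC)&=d(\cB|\cC)+d(\cA|\cB\vee\cC),\label{chain}\\
d(\cA|\cC)&\le d(\cA|\cB)+d(\cB|\cC),\label{tri}\\
d(\cA|\cB\cap\cC)&\le d(\cA|\cB)+d(\cA|\cC).\label{sub}
\end{align}
Here (\ref{chain}) is immediate, (\ref{tri}) follows from it by
monotonicity, and (\ref{sub}) is Result I(c) applied to $\cA\cap\cB$ and
$\cA\cap\cC$.

Let $V_t$ be one of $U_t$, $W_t$, $U_t+W_t$, where $W$ is a profile. We
write $\cV=\{c\in\cL:c_t\in V_t\text{ for all }t\}$, which gives the
subspaces $\cU$, $\cW$, $\cU\vee\cW$. Let $[\cV]_h$ be the span of the
vectors $h^{1/2}c$ with $c\in\cV$ finitely supported. Thus
$M_\infty(h)=[\cU]_h$. We put
\[
D(h)=\Dim M_\infty(h).
\]

\hd{Result II}. For any density $h$ and profile $W$:

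(a) $\Dim[\cV]_h=d(\cV|\cN_h)$. In particular $D(h)=d(\cU|\cN_h)$ and
$\rho_h(W)=d(\cW|\cN_h)$. Also $e(W)=d(\cU|\cW)$.

(b) We have
\begin{equation}\label{upper}
D(h)\le\Dim[\cU\vee\cW]_h
=\rho_h(W)+d(\cU|\cW\vee\cN_h)\le\Phi_h(W).
\end{equation}

\pf (a) Multiplication by $b=(1+\tr h)^{-1/2}$ is bounded and
injective. Multiplication by $A=bh^{1/2}$ is bounded, with kernel
$\cN_h$. Since $\overline{b[\cV]_h}=\overline{A\cV}$, two uses of Result
I(b) give the first claim. Result I(e) gives
$\Dim[\cW]_h=\rho_h(W)$, and Result I(d) gives the formula for $e(W)$.

(b) Combine (a) with (\ref{chain}) and monotonicity. $\Box$

\section{Innovations and Modulation}

The work lies in showing that the bound (\ref{upper}) is attained. We
first treat densities with no predictable part.

The innovation spaces $I_t(h)=M_t(h)\ominus M_{t-1}(h)$ have dimension
at most $m$, and $M_\infty=M_{-\infty}\oplus\bigoplus_tI_t$. So by
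Result I(d),
\begin{equation}\label{wold}
D(h)=\Dim M_{-\infty}(h)+\iota(h),\qquad
\iota(h)=\frac1N\sum_{r=0}^{N-1}\E\dim I_r(h).
\end{equation}
We call $h$ \underline{regular} if $M_{-\infty}(h)=0$ wp1. The
\underline{null profile} of $h$ is $Z_t=\{a:h^{1/2}a\delta_t=0\}$.

If $h'\le\kappa h$ for a constant $\kappa$, then multiplication by
$B=h'^{1/2}(h^{1/2})^\dagger$ is bounded, where $\dagger$ is the
pseudoinverse. Moreover
\begin{equation}\label{comp}
Bh^{1/2}c=h'^{1/2}c,\qquad BM_t(h)\subset M_t(h').
\end{equation}

\subsection{Modulation}
Define the unitary operator $(E_\theta c)_t=e^{i\theta t}c_t$. It
commutes with $S$ up to a scalar and does not change the diagonal
blocks of an operator under conjugation. So it maps covariant subspaces
to covariant subspaces of the same $\Dim$. It also preserves $\cU$ and
every $\cW$.

Let $h^\theta=E_\theta hE_\theta^{-1}$. This is the density
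$\Lambda h(\lambda+N\theta)\Lambda^*$, where $\Lambda$ is block diagonal
with blocks $e^{i\theta r}I$, $0\le r<N$. We have
\[
(h^\theta)^{1/2}c=E_\theta h^{1/2}E_{-\theta}c,\quad
M_t(h^\theta)=E_\theta M_t(h),\quad \cN_{h^\theta}=E_\theta\cN_h .
\]
So $h^\theta$ has the same null profile as $h$, and is regular if $h$
is. Put
\[
\Delta_h(\theta)=d(\cN_h|E_\theta\cN_h)=d(\cN_h|\cN_{h+h^\theta}).
\]

\hd{Condition C}. $\Delta_h(\theta)\to0$ as $\theta\to0$.

\medskip
Condition K implies C for $h_X$. Indeed by (\ref{block}), $\cN_{h_X}$
consists of the $c$ with $f\hat c=0$ a.e. Hence
\[
\Delta_{h_X}(\theta)=\int\big[\dim\ker f(\lambda)
-\dim\big(\ker f(\lambda)\cap\ker f(\lambda+\theta)\big)\big]\dl .
\]
Let $G_1,G_2,\dots$ be the sets on which $\ker f$ is constant. The
integral is at most $m$ times the sum of the measures of
$G_i\setminus(G_i-\theta)$. Each term tends to zero with $\theta$ and is
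bounded by the measure of $G_i$. So the sum tends to zero.

We now obtain the key step.

\hd{Theorem I}. Let $h$ be regular with null profile $Z$. Suppose
$\Delta_h(\theta_k)\to0$ for some nonzero $\theta_k\to0$. Then wp1, for
all $t$,
\begin{equation}\label{innov}
\{a\in U_t:h^{1/2}a\delta_t\in M_{t-1}(h)\}=U_t\cap Z_t .
\end{equation}
Consequently $D(h)=\iota(h)=e(Z)$.

\pf Fix a window $J=\{s+1,\dots,s+n\}$, with $n$ a multiple of $N$. For
any density $g$, consider the relations that the earlier past imposes
on this window,
\[
Q(g)=\{c\in\cU:\ c\text{ is supported in }J,\ g^{1/2}c\in M_s(g)\}.
\]
This is the kernel of a linear map of $\bigoplus_{t\in J}U_t$ onto
$M_{s+n}(g)\ominus M_s(g)$. Therefore
\begin{equation}\label{count}
\E\dim Q(g)=\sum_{t\in J}\E\dim U_t-n\,\iota(g).
\end{equation}

Let $h'=h+h^\theta$. By (\ref{comp}),
\[
Q(h')\subset Q(h)\cap Q(h^\theta)=Q(h)\cap E_\theta Q(h).
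\]
By (\ref{wold}), Result II(a), (\ref{tri}) and the regularity of $h$,
\[
\iota(h')\le D(h')\le D(h)+\Delta_h(\theta)=\iota(h)+\Delta_h(\theta).
\]
So by (\ref{count}) the nonnegative integer $\dim Q(h)-\dim Q(h')$ has
mean at most $n\Delta_h(\theta)$. Thus, with probability at least
$1-n\Delta_h(\theta)$, we have $Q(h)=Q(h')\subset E_\theta Q(h)$. On
that event the finite dimensional space $Q(h)$ is invariant under
$E_\theta$.

For $0<|\theta|<2\pi/n$ the numbers $e^{i\theta t}$, $t\in J$, are
distinct. An invariant subspace is the sum of its intersections with
the eigenspaces. So on the same event,
\begin{equation}\label{split}
c\in Q(h)\ \Longrightarrow\ c_t\delta_t\in Q(h)\text{ for each }t\in J.
\end{equation}
The statement (\ref{split}) does not involve $\theta$. Taking
$\theta=\theta_k$ and letting $k\to\infty$ shows that it holds wp1. It
then holds wp1 for all windows at once.

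Now let $a\in U_t$ with $h^{1/2}a\delta_t\in M_{t-1}(h)$. Take the
window of length $n$ that ends at $t$. The space $M_{t-1}(h)$ is the
algebraic sum of $M_{t-n}(h)$ and the finite dimensional span of the
observations in between. So there is $c\in Q(h)$ with $c_t=a$. By
(\ref{split}), $h^{1/2}a\delta_t\in M_{t-n}(h)$. Since $n$ is
arbitrarily large, this vector lies in $M_{-\infty}(h)=0$. This proves
(\ref{innov}), the reverse inclusion being trivial.

Finally (\ref{innov}) gives $\dim I_t=\dim(U_t+Z_t)-\dim Z_t$. Now use
(\ref{wold}). $\Box$

\subsection{Averaging over Frequency Shifts}
Removing the predictable part of a vector series need not preserve C.
The next result repairs this at arbitrarily small cost. It is an
averaging argument of F{\o}lner type.

\hd{Theorem II}. Let $h$ obey C, let $g\le h$ be a regular density, and
let $\epsilon>0$. Then there is a regular density $\bar g$ such that:

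(a) $\bar g$ has the same null profile as $g$;

(b) $d(\cN_h|\cN_{\bar g})\le\epsilon$;

(c) $\Delta_{\bar g}(\theta_k)\to0$ for some nonzero $\theta_k\to0$.

\pf For a countable set $A$ of reals write
$\cN_h(A)=\bigcap_{\theta\in A}E_\theta\cN_h$, and likewise for $g$.
Start from $\Theta_0=\{0\}$. Given $\Theta_{k-1}$, use C to choose
$\theta_k\in(0,1/k)$ with
\[
\#\Theta_{k-1}\sum_{j=1}^k\Delta_h(j\theta_k)\le\epsilon2^{-k},
\]
and put $\Theta_k=\Theta_{k-1}+\{0,\theta_k,\dots,k\theta_k\}$. Let
$\Theta=\bigcup_k\Theta_k$. Take positive weights $w_\theta$ summing to
one, and define
\[
\bar g=\sum_{\theta\in\Theta}w_\theta\,g^\theta .
\]
This is a density with $\cN_{\bar g}=\cN_g(\Theta)$.

\underline{Regularity}. Let $B_\theta$ be the operator of (\ref{comp})
for $g^\theta\le w_\theta^{-1}\bar g$. The identity
$\|x\|^2=\sum_\theta w_\theta\|B_\theta x\|^2$ holds for
$x=\bar g^{1/2}c$, and so on the span of such vectors. If
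$x\in M_{-\infty}(\bar g)$ then
$B_\theta x\in M_{-\infty}(g^\theta)=0$ for every $\theta$. Thus $x=0$.

\underline{(a)}. All the $g^\theta$ have the same null profile.

\underline{(b)}. By (\ref{sub}) and monotonicity,
\[
d\big(\cN_h(\Theta_{k-1})\,|\,\cN_h(\Theta_k)\big)
\le\sum_{\phi\in\Theta_{k-1}}\sum_{j=1}^k
d(E_\phi\cN_h|E_{\phi+j\theta_k}\cN_h)\le\epsilon2^{-k}.
\]
Summing over $k$ and using Result I(a) gives
$d(\cN_h|\cN_h(\Theta))\le\epsilon$. Since $g\le h$ we have
$\cN_h(\Theta)\subset\cN_g(\Theta)$, and (b) follows.

\underline{(c)}. Fix $k$. Let $\Theta'$ be the set of finite sums
$\sum_{l\ne k}j_l\theta_l$ with integers $0\le j_l\le l$. Put
\[
A_j=\Theta'+\{0,\theta_k,\dots,j\theta_k\},\qquad b_j=\Dim\cN_g(A_j).
\]
Then $\Theta=A_k$. For $j\ge1$ we have $A_j\cup(A_j+\theta_k)=A_{j+1}$
and $A_j\cap(A_j+\theta_k)\supset A_{j-1}+\theta_k$. So the intersection
of $\cN_g(A_j)$ and $E_{\theta_k}\cN_g(A_j)$ is $\cN_g(A_{j+1})$, and
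their span lies in $E_{\theta_k}\cN_g(A_{j-1})$. Result I(c) gives
$b_{j+1}+b_{j-1}\ge2b_j$. Thus the decrements $b_j-b_{j+1}$ do not
increase, and
\[
\Delta_{\bar g}(\theta_k)=b_k-b_{k+1}\le\frac{b_0-b_k}{k}\le\frac mk .
\qquad\Box
\]

\section{Prediction and Recovery}

We can now state the main results. By section 4.1 they apply to
$h=h_X$ whenever K holds.

\hd{Theorem III}. Prediction.\\
Let $h$ obey C. Then the profile $W^-(h)$ of perfectly predictable
combinations minimizes $\Phi_h$, and
\[
D(h)=\min_W\Phi_h(W).
\]

\pf The projection onto $M_{-\infty}(h)$ is a strong limit of the
projections onto $M_t(h)$ as $t\to-\infty$. So it is measurable with
respect to the $\sigma$-field in T, and is wp1 equal to a nonrandom
projection. Being covariant, it commutes with $S$. It is therefore
multiplication by a projection valued function $\Pi(\lambda)$. Put
\begin{equation}\label{resid}
g=h^{1/2}(I-\Pi)h^{1/2}\le h .
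\end{equation}
The map $g^{1/2}c\mapsto(I-\Pi)h^{1/2}c$ is an isometry. It carries
$M_t(g)$ onto $M_t(h)\ominus M_{-\infty}(h)$. Hence $g$ is regular, and
its null profile is $W=W^-(h)$.

Since $[\cW]_h\subset M_\infty(h)$, the first inequality in
(\ref{upper}) is an equality:
\begin{equation}\label{eq}
D(h)=\rho_h(W)+d(\cU|\cW\vee\cN_h).
\end{equation}
Let $\bar g$ be given by Theorem II. It obeys the hypotheses of Theorem
I and has null profile $W$. So $e(W)=D(\bar g)=d(\cU|\cN_{\bar g})$, and
$\cW\subset\cN_{\bar g}$. By (\ref{tri}),
\[
e(W)\le d(\cU|\cW\vee\cN_h)+d(\cW\vee\cN_h|\cN_{\bar g}).
\]
The last term equals $d(\cN_h|\cN_{\bar g})\le\epsilon$. With (\ref{eq})
this gives $\Phi_h(W)\le D(h)+\epsilon$. As $\epsilon$ is arbitrary,
$\Phi_h(W)\le D(h)$. Result II(b) completes the proof. $\Box$

\hd{Theorem IV}. Recovery.\\
Let $h$ obey C. Then the profile $W^+(h)$ of recoverable combinations
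minimizes $\Phi_h$ and contains every other minimizer. In particular,
if the minimizer is unique, it equals both $W^-(h)$ and $W^+(h)$.

\pf Let $W$ be a minimizer. By Theorem III equality holds throughout
(\ref{upper}). Result I(a) then gives $[\cU\vee\cW]_h=M_\infty(h)$ wp1.
So $W\subset W^+$.

It remains to show that $W^+$ is a minimizer. The nonrandom subspace
$\cN_1=\cW^+\vee\cN_h$ is covariant. Let $h_1$ be the projection valued
density with $\cN_{h_1}=\cN_1$. Since $E_\theta\cW^+=\cW^+$,
\[
\Delta_{h_1}(\theta)=d(\cN_h|\cW^+\vee E_\theta\cN_h)\le\Delta_h(\theta),
\]
so $h_1$ obeys C. Put $W'=W^-(h_1)$. It contains the null profile of
$h_1$, and so contains $W^+$. Theorem III applied to $h_1$ gives
\[
d(\cU|\cN_1)=d(\cW'|\cN_1)+e(W').
\]
Now (\ref{eq}) also holds with $W=W^+$, because
$[\cW^+]_h\subset M_\infty(h)$. Using (\ref{chain}) we find
\[
D(h)=\rho_h(W^+)+d(\cW'|\cW^+\vee\cN_h)+e(W')=\rho_h(W')+e(W').
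\]
So $W'$ is a minimizer. By the first part $W'\subset W^+$, and hence
$W'=W^+$. $\Box$

\medskip
For the whole series we obtain the exact region of sampling rates.

\hd{Corollary I}. Let $X$ obey K.

(a) $M_\infty=H$ wp1 iff
\begin{equation}\label{region}
e(W)\ge\rho_X-\rho(W)\quad\text{for every profile }W.
\end{equation}
Otherwise $M_\infty\ne H$ wp1.

(b) If (\ref{region}) holds, with strict inequality whenever its right
side is positive, then $M_{-\infty}=H$ wp1.

\pf (a) The inequalities say that the full profile minimizes $\Phi$. By
Theorem IV this holds iff $W^+$ is the full profile. The event
$\{M_\infty=H\}$ is invariant under $\sigma$, and T implies that
$\sigma$ is ergodic. So the event has probability zero or one.

(b) By Theorem III, $\Phi(W^-)\le\rho_X$. Strictness then forces
$\rho(W^-)=\rho_X$. By Result I(a) the predictable combinations span
$H$. $\Box$

\rems

(i) For ordinary missing data with $N=1$, take $W$ spanned by a set $J$
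of coordinates. Then (\ref{region}) reads
\[
\sum_{j\notin J}p_j\ge\int(\rank f-\rank f_{JJ})\dl ,
\]
where $p_j$ is the probability that channel $j$ is recorded. These are
conditions of the type found in \cite{VB04}. Example I shows that they
are not sufficient for random patterns. Other subspaces are needed.

(ii) Only the marginal laws of $U_0,\dots,U_{N-1}$ enter $\Phi$. So
dependence between channels at a given time matters. Dependence over
time, such as burstiness of the losses, does not affect recovery.

(iii) The minimum formula has the shape of Rado's theorem on
independent transversals \cite{R42}. The pattern behaves as if it were
in general position with respect to the spectrum, apart from the
obstructions that profiles describe.

(iv) The exceptional set of patterns may depend on $f$. Nothing is
claimed about the numerical stability of the reconstruction.

\section{A Single Series}

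Here $m=1$, so K is automatic. Let $\beta$ be the measure of $\{f>0\}$,
and assume $\beta>0$.

\subsection{Stationary Patterns}
In this case the Wold decomposition of the observed record can be
described completely, except at the critical rate.

\hd{Theorem V}. Let $N=1$, and let $p$ be the probability that $X_0$ is
observed. Exactly one of the following holds.

(a) $M_{-\infty}=H$ wp1.

(b) $M_{-\infty}=0$ wp1, and wp1 no observed value lies in the span of
the earlier observed values.

\noindent Case (a) holds if $p>\beta$, and case (b) holds if $p<\beta$.

\pf There are two profiles, with $\Phi(0)=p$ and $\Phi(\C)=\beta$. If
$W^-=\C$ we have (a), and Theorem III gives $\beta\le p$.

If $W^-=0$, Theorem III gives $D(h_X)=p\le\beta$. The density $g$ in
(\ref{resid}) is scalar, so it obeys K and hence C. It is regular with
null profile zero. Theorem I gives $\iota(g)=p$. The isometry following
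(\ref{resid}) shows that $\iota(h_X)=\iota(g)$. So (\ref{wold}) gives
$M_{-\infty}=0$. Then $g=h_X$, and (\ref{innov}) is the second claim of
(b). $\Box$

\rems

(i) Away from $p=\beta$ the logarithmic integral plays no role. A
density that is positive a.e.\ with $\int\log f=-\infty$ gives perfect
prediction from a complete past, and any positive loss rate destroys
this. If instead $f$ vanishes on a set of measure $\gamma$, then any
loss rate below $\gamma$ is harmless, however irregular that set is.

(ii) At $p=\beta=1$ both cases occur, by the Szeg\H{o}--Kolmogorov
theorem. So when minimizers tie, ranks alone cannot identify $W^-$.

\subsection{Periodic Patterns}
Now let $X_t$ be observed with probability $p_r$ when $t\equiv r$ mod
$N$. Let $A(\lambda)$ be the set of $j\in\{0,\dots,N-1\}$ with
$f(\lambda_j)>0$, and let $k(\lambda)$ be its size. Thus $k$ counts the
active frequencies that alias to $\lambda$.

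\hd{Corollary II}. The series is recoverable wp1 iff, for every
$J\subset\{0,\dots,N-1\}$,
\[
\sum_{r\notin J}p_r\ge\int\Big[k(\lambda)-
\rank\big(e^{2\pi ijr/N}\big)_{j\in A(\lambda),\,r\in J}\Big]\dl .
\]
If $N$ is prime, and $p_{(1)}\le\dots\le p_{(N)}$ are the ordered
probabilities, this is equivalent to
\[
p_{(1)}+\dots+p_{(N-l)}\ge\int\max\big(k(\lambda)-l,0\big)\dl,
\qquad l=0,\dots,N-1 .
\]
If the inequalities hold, strictly whenever their right sides are
positive, the series is perfectly predictable from its observed past.

\pf A profile is a set $J$ of residues. By (\ref{block}), the rank of
$h_X(\lambda)$ on the corresponding coordinates is the rank of
$(e^{ir\lambda_j})_{j\in A(\lambda),r\in J}$. Dividing column $r$ by
$e^{ir\lambda/N}$ gives the displayed matrix. Now apply Corollary I. For
prime $N$, Chebotarev's theorem says that every square submatrix of the
$N\times N$ Fourier matrix is nonsingular; see \cite{T05}. So the rank
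is $\min(k(\lambda),\#J)$. $\Box$

\medskip
Taking $p_0=1$ and all other $p_r=0$ gives $k\le1$ a.e., which is the
no-aliasing condition of \cite{L59}.

\section{Singular Spectra}

Now let the spectral measure be arbitrary. Write $X=X^s+X^a$ for the
decomposition into singular and absolutely continuous parts. Let
$M_t^a$ be the observed spans for $X^a$. Let $W_t^0$ be the smallest
nonrandom subspace that contains $U_t$ wp1. Finally let $H_0^s$ be the
span of all $X_t^s(a)$ with $a\in W_t^0$, $t\in\Z$.

\hd{Theorem VI}. Wp1, $M_t=H_0^s\oplus M_t^a$ for all
$-\infty\le t\le\infty$.

\medskip
So the singular part of any combination that can be observed is
perfectly predictable. Sections 5 and 6 apply unchanged to $X^a$.

\pf Let $T$ be the unitary operator on $H$ that advances time by $N$.
Its singular subspace $H^s$ is the span of $X^s$. The projection $P$
onto $H^s$ is a spectral projection of $T$. As in Theorem III,
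$M_{-\infty}$ is nonrandom and reduces $T$. Hence
$PM_{-\infty}\subset M_{-\infty}$.

Let $I_t=M_t\ominus M_{t-1}$. For fixed $x\in H$ and $r\in\Z$, condition
P and Bessel's inequality give
\[
\sum_k\E\|P_{I_r}T^kx\|^2=\sum_k\E\|P_{I_{r-kN}}x\|^2\le\|x\|^2 .
\]
Apply this to each $x$ in a countable dense subset of $H^s$. Then wp1,
for every $y\in I_r$, the sequence $\langle T^kx,y\rangle$ is square
summable. It is also the sequence of Fourier coefficients of a singular
measure, so it vanishes. Thus every $I_r$ is orthogonal to $H^s$.

It follows that $PM_t=PM_{-\infty}\subset M_t$ for all $t$. Therefore
$M_t=PM_{-\infty}\oplus(I-P)M_t$, and the second summand is $M_t^a$.
The space $PM_{-\infty}=PM_\infty$ is spanned by the singular parts of
the observations, so it lies in $H_0^s$. Conversely the nonrandom
subspace $\{a:X_t^s(a)\in PM_{-\infty}\}$ contains $U_t$ wp1, and so
contains $W_t^0$. Hence $PM_{-\infty}=H_0^s$. $\Box$

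\section{Examples}

In the first two examples $m=2$ and $N=1$. Channel $j$ is recorded with
probability $p_j=1-q_j\in(0,1)$, independently across channels and
times.

\medskip\noindent{\it Example I}. Channel conditions are not enough.

Let $X_t=(Y_{t,1}+Y_{t,2},\,Y_{t,1}-Y_{t,2})$, where the sources
$Y_1,Y_2$ are uncorrelated. Suppose their spectral densities are
positive on nested sets of measures $0<\alpha<\beta$ respectively. Then
K holds, and we find the following values.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
$W$ & $\rho(W)$ & $e(W)$\\\hline
$0$ & $0$ & $p_1+p_2$\\
the line through $(1,1)$ & $\alpha$ & $1-q_1q_2$\\
the line through $(1,0)$ & $\beta$ & $p_2$\\
the line through $(0,1)$ & $\beta$ & $p_1$\\
any other line & $\beta$ & $1-q_1q_2$\\
$\C^2$ & $\alpha+\beta$ & $0$\\\hline
\end{tabular}
\end{center}

\noindent By Corollary I the series is recoverable iff
\[
p_1+p_2\ge\alpha+\beta,\qquad \min(p_1,p_2)\ge\alpha,\qquad
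1-q_1q_2\ge\beta .
\]
The first two conditions come from subsets of channels. The third does
not.

Take $\alpha=.1$, $\beta=.9$ and $p_1=p_2=p$. The channel conditions ask
only for $p\ge.5$. Theorems III and IV give three regimes.

(a) For $p<\sqrt{.1}\approx.316$, no nonzero combination is recoverable.

(b) For $\sqrt{.1}<p<1-\sqrt{.1}\approx.684$, the source $Y_1$ is
perfectly predictable. Only its multiples are recoverable.

(c) For $p>1-\sqrt{.1}$, the whole series is perfectly predictable.

\medskip\noindent{\it Example II}. Condition K cannot be dropped.

Let $X_t=(Y_t,Y_{t-1})$ with $Y$ white noise. Then $\ker f(\lambda)$
moves continuously with $\lambda$. Every nonzero $W$ has $\rho(W)=1$, so
$\min\Phi=\min(1,p_1+p_2)$. But each $Y_t$ is missed by both channels
with probability $q_1q_2$. Hence $D=1-q_1q_2$, which is strictly
smaller.

\medskip\noindent{\it Example III}. Condition T cannot be dropped.

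Observe a scalar series at the even times or at the odd times, each
with probability $1/2$. This pattern obeys P with $N=1$ and $p=1/2$, but
not T. Let $f$ be positive exactly on a short arc and on its translate
by $\pi$. Then $\beta<p$, yet aliasing prevents recovery. Conditioning
on the parity restores T with $N=2$, and Corollary II then gives the
correct answer.

\section{Conclusions}

We have studied what a randomly incomplete record determines about a
stationary vector series. For densities obeying K, and patterns obeying
P and T, the results are as follows.

\begin{enumerate}
\item[(a)] The number of degrees of freedom per unit time in the
observations is $\min\Phi$, and the perfectly predictable combinations
form a minimizer (Theorem III).
\item[(b)] The recoverable combinations form the largest minimizer
(Theorem IV). This gives the exact rate region for recovery, and perfect
prediction when its inequalities are strict (Corollary I).
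\item[(c)] For one series we obtain a counterpart of the
Szeg\H{o}--Kolmogorov theorem, and explicit aliasing conditions for
periodic patterns (Theorem V, Corollary II).
\item[(d)] Observable singular components are always perfectly
predictable (Theorem VI).
\end{enumerate}

Two problems remain. One is to identify the predictable combinations
when $\Phi$ has several minimizers. The other is to treat null spaces
that move with frequency. Example II shows that a formula for that case
must also account for exact relations between different times.

\appendix
\section{Proof of Result I}

Covariance means $A_{s,t}(\sigma\omega)=A_{s+N,t+N}(\omega)$. Let
$\|\cdot\|_F$ be the Frobenius norm, and let $r,s$ range over
$0,\dots,N-1$. By P,
\[
N\tau(A^*A)=\sum_{r,s}\sum_k\E\|A_{s+kN,r}\|_F^2
=\sum_{r,s}\sum_k\E\|A_{s,r-kN}\|_F^2=N\tau(AA^*).
\]

(a) Additivity and monotonicity are clear. Projections onto a monotone
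sequence of subspaces converge strongly, so continuity follows by
bounded convergence. If $\tau(P_\cA)=0$ then $P_\cA$ annihilates
$a\delta_r$ for $0\le r<N$, wp1. By covariance it then annihilates every
$a\delta_t$, so $\cA=0$. Apply this to $\cB\ominus\cA$.

(b) Let $V$ be the partial isometry in the polar decomposition of
$AP_\cA$. It is measurable, being the strong limit of
$AP_\cA(P_\cA A^*AP_\cA+1/n)^{-1/2}$, and it is covariant. Now $V^*V$
projects onto $\cA\ominus(\cA\cap\ker A)$ and $VV^*$ projects onto
$\overline{A\cA}$. Use $\tau(V^*V)=\tau(VV^*)$.

(c) Apply (b) with $A=I-P_\cB$, for which
$\overline{A\cA}=(\cA\vee\cB)\ominus\cB$.

(d) By P, the block $(P_{I_{s+kN}})_{r,r}$ has the same law as
$(P_{I_s})_{r-kN,r-kN}$. Summing traces over $r,s,k$ gives
$\sum_s\E\tr P_{I_s}=\sum_s\E\dim I_s$.

(e) The $Nm\times Nm$ diagonal block of multiplication by $\Pi$ is
$\int\Pi\dl$. Take its trace. $\Box$

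\end{document}
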